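\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ela}{\mathbb{E}\mathrm{la}}
\newcommand{\HT}[1]{\mathbb{H}_{#1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ee}{\pmb{e}}
\newcommand{\vv}{\pmb{v}}
\newcommand{\eps}{\varepsilon}
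\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Small functional bases for the elasticity tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The algebra of polynomial invariants of the three-dimensional elasticity tensor needs 294 generators, but fewer invariants suffice to decide whether two tensors differ by a rotation. General results place the least size of such a functional basis between 18 and 35. We prove that there is a functional basis of $32$ polynomial invariants, and that every functional basis has at least $23$ elements, even if arbitrary continuous invariants are allowed. In particular, elastic materials cannot be labelled by 18 continuous parameters. The upper bound uses a circle action which mixes the two deviators of the harmonic decomposition. The lower bound is an integrality obstruction carried by a family of monoclinic tensors. The exact minimum remains open.
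\end{abstract}

\maketitle

\begin{scriptsize}
  \setcounter{tocdepth}{2}
  \tableofcontents
\end{scriptsize}

\section{Introduction}
\label{sec:intro}

Once a frame has been chosen, a linear elastic solid is described by the 21 components of its elasticity tensor. Turning the sample changes these components but not the material. A material is therefore an orbit of the rotation group in the space $\Ela$ of elasticity tensors, and to label materials one needs invariant functions which tell the orbits apart. A finite family with this property is called a \emph{functional basis}, or a \emph{separating set}. Since the orbit space has dimension 18, one would like to know how close to 18 the size of such a family can be.

The classical source of functional bases is an \emph{integrity basis}, that is, a set of generators of the algebra of invariant polynomials. Following the programme of Boehler, Kirillov and Onat~\cite{BKO}, Olive, Kolev and Auffray~\cite{OKA} computed an integrity basis of 297 invariants. The size of a minimal one was later corrected to 294~\cite{OKDD}. No further reduction is possible as long as one asks for generators.

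Whether separation alone needs fewer invariants was asked in~\cite{DADKO}, where 19 polynomials are shown to separate \emph{generic} tensors. Ming, Chen, Qi and Zhang~\cite{MCQZ} then gave an explicit functional basis of 251 polynomials. Much smaller bases exist if generic choices are allowed: an orbit space of dimension $d$ is separated by $2d+1$ polynomial invariants (Dufresne~\cite{Duf}, Kamke and Kemper~\cite{KK}; see also Dym and Gortler~\cite{DG}). This gives 37 invariants, or 35 if the two linear invariants are set aside first.

In the other direction, the only bound we know of is the dimension, 18 (see~\cite{HQ}). The introduction of~\cite{OKA} expresses the expectation that it is not attained. The lower bounds of~\cite{DJ} concern algebraically closed fields and do not apply to real tensors.

Our main result, Theorem~\ref{thm:main}, improves both sides: \emph{32 polynomial invariants suffice, and 22 continuous invariants do not}. This confirms the expectation of~\cite{OKA} for all continuous invariants.

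For the upper bound we start from the dimension count behind the number $2d+1$ and remove three parameters from it. Two are removed by rescaling the deviatoric part and the fourth-order part of the tensor separately. The third is removed by writing the two deviators as one complex deviator and using complex invariants which transform simply when its phase changes. This last device is reminiscent of the use of complex polynomial multiplication to embed real projective spaces~\cite{Jam}.

For the lower bound we study the differences $F(\bC)-F(\bC')$, as in the deleted product method of van Kampen and Wu. The obstruction is an integrality condition in the spirit of Atiyah and Hirzebruch~\cite{AH}. We compute it with the character formula for degrees in equivariant $K$-theory~\cite{tD}, a tool familiar from the work of Stolz~\cite{Sto} and Furuta~\cite{Fur}. Non-embedding theorems have been used in a similar way to bound the number of measurements in quantum tomography~\cite{HMW}.

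\subsection*{Organization}

Section~\ref{sec:harmonic} recalls the harmonic decomposition. Section~\ref{sec:bases} contains the definitions and the main theorem. The complex deviator is studied in section~\ref{sec:complex} and the basis is constructed in section~\ref{sec:construction}. The lower bound is proved in section~\ref{sec:lower}, which is independent of the two preceding sections. Two appendices collect the standard tools.

\subsection*{Notations}

We use the following conventions:
\begin{itemize}
  \item $G=\SO(3,\RR)$, and $x\sim x'$ means that $x$ and $x'$ lie in the same $G$-orbit;
  \item $\HT{\ell}$ is the space of real harmonic tensors of order $\ell$;
  \item $S^{1}$ is the group of complex numbers of modulus one;
  \item $g_{\theta}$, for $\theta\in S^{1}$, is the rotation of angle $\arg\theta$ about $\ee_{3}$;
  \item $g_{*}$ is the half-turn about $\ee_{1}$;
  \item $\CC_{k}$ is the line $\CC$ on which $\theta$ (or $g_{\theta}$) acts by $\theta^{k}$.
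\end{itemize}
Dimensions are real dimensions.

\section{The elasticity tensor and its harmonic decomposition}
\label{sec:harmonic}

The space $\Ela$ consists of the fourth-order tensors on $\RR^{3}$ with $C_{ijkl}=C_{jikl}=C_{klij}$. As a representation of $G$ it is isomorphic to $2\HT{0}\oplus2\HT{2}\oplus\HT{4}$ (Backus~\cite{Bac}). We fix such an isomorphism and write
\begin{equation*}
  \bC=(\lambda,\mu,\ba,\bb,\bD),\qquad \lambda,\mu\in\RR,\quad \ba,\bb\in\HT{2},\quad \bD\in\HT{4}.
\end{equation*}

The rotations which preserve the line $\RR\ee_{3}$ are the $g_{\theta}$ and the $g_{\theta}g_{*}$. For $\ell=2,4$ there is an orthogonal decomposition
\begin{equation}\label{eq:weights}
  \HT{\ell}=\RR\oplus\CC_{1}\oplus\dotsb\oplus\CC_{\ell},
\end{equation}
with coordinates $(z_{0},\dotsc,z_{\ell})$ on which $g_{*}$ acts by complex conjugation. A deviator has $\ee_{3}$ as an eigenvector if and only if $z_{1}=0$. It follows from~\eqref{eq:weights} that the fixed space of a non-trivial rotation has dimension at most 5 in $\HT{4}$, and at most 13 in $\Ela$.

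\section{Functional bases}
\label{sec:bases}

\begin{defn}
  A \emph{functional basis} is a finite family $F=(F_{1},\dotsc,F_{N})$ of real $G$-invariant functions on $\Ela$ such that $F(\bC)=F(\bC')$ implies $\bC\sim\bC'$. We denote by $N_{\mathrm{pol}}$ and $N_{\mathrm{cont}}$ the least size of a functional basis made of polynomials and of continuous functions, respectively.
\end{defn}

An integrity basis of a real representation of $G$ separates its orbits. We shall use two classical integrity bases, both recalled in~\cite[Section 4]{OKA}. The first is due to Boehler, Kirillov and Onat~\cite{BKO}.

\begin{prop}\label{prop:H4}
  The invariant algebra of $\HT{4}$ is generated by nine homogeneous polynomials $J_{2},\dotsc,J_{10}$, where $J_{k}$ has degree $k$ and $J_{2}=\lVert\bD\rVert^{2}$.
\end{prop}

\begin{prop}\label{prop:H2H2}
  The invariant algebra of $\HT{2}\oplus\HT{2}$ is generated by the traces of $\ba^{2}$, $\ba\bb$, $\bb^{2}$, $\ba^{3}$, $\ba^{2}\bb$, $\ba\bb^{2}$, $\bb^{3}$ and $\ba^{2}\bb^{2}$.
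\end{prop}

The remaining generators computed in~\cite{OKA,OKDD} are not needed for our result.

\begin{thm}\label{thm:main}
  The elasticity tensor has a functional basis of 32 polynomial invariants, composed as in table~\ref{tab:basis}. It has no functional basis of 22 continuous invariants. Thus
  \begin{equation*}
    23\le N_{\mathrm{cont}}\le N_{\mathrm{pol}}\le 32 .
  \end{equation*}
\end{thm}

\begin{table}[h]
  \centering
  \begin{tabular}{l|l|c}
    Invariants                                                & Variables     & Number \\ \hline\hline
    $\lambda,\mu$                                             & scalars       & 2      \\
    the components of $P$, see~\eqref{eq:P}                   & $\ba,\bb$     & 7      \\
    $J_{2}$                                                   & $\bD$         & 1      \\
    deformations of $J_{3},\dotsc,J_{10}$, see~\eqref{eq:hat} & $\ba,\bb,\bD$ & 8      \\
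    seven complex invariants, see~\eqref{eq:hat}              & $\ba,\bb,\bD$ & 14     \\ \hline
    Total                                                     &               & 32
  \end{tabular}
  \medskip
  \caption{A functional basis for the elasticity tensor.}
  \label{tab:basis}
\end{table}

\begin{rem}
  We do not determine $N_{\mathrm{pol}}$ or $N_{\mathrm{cont}}$ exactly. The last 22 invariants of table~\ref{tab:basis} depend on a generic choice of coefficients, and we give no bound on their degrees. They are not homogeneous. Homogeneity can be had at the cost of one more invariant (Proposition~\ref{prop:homogeneous}).
\end{rem}

\begin{rem}
  The lower bound remains true if only positive definite tensors are to be separated. Indeed, they contain an open ball centred at an isotropic tensor, and such a ball is equivariantly homeomorphic to $\Ela$.
\end{rem}

\section{Complexification of the deviators}
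\label{sec:complex}

Put $\bc=\ba+i\bb$, and let $W$ be the real vector space of pairs $x=(\bc,\bD)$. The circle acts on $W$ by $\theta x=(\theta\bc,\bD)$, and this action commutes with $G$. We write $\widehat{G}=G\times S^{1}$.

\begin{defn}
  An \emph{invariant of weight $w$} is a complex-valued $G$-invariant polynomial $f$ on the real space $W$ such that $f(\theta x)=\theta^{w}f(x)$.
\end{defn}

\subsection{Invariants of the complex deviator}

The invariants
\begin{gather*}
  \alpha=\tr\bc^{2},\qquad \beta=\tr\bc^{3},\qquad \gamma=\tr(\bc^{2}\bar\bc),\\
  n=\tr(\bc\bar\bc),\qquad \kappa=8\tr(\bc^{2}\bar\bc^{2})-n^{2}
\end{gather*}
have weights $2,3,1,0,0$, and the last two are real. We set
\begin{equation}\label{eq:P}
  P=(\alpha,\beta,\gamma,\kappa)\in\CC^{3}\times\RR,\qquad
  \nu=|\alpha|^{12}+|\beta|^{8}+|\gamma|^{8}+\kappa^{6}.
\end{equation}
The polynomial $\nu$ is homogeneous of degree 24 in $\bc$. We call $\bc\neq0$ \emph{degenerate} if $\alpha=\beta=\gamma=0$. With $\vv=(\ee_{1}+i\ee_{2})/\sqrt2$, two examples are
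\begin{equation*}
  \bc_{1}=(\vv\otimes\ee_{3}+\ee_{3}\otimes\vv)/\sqrt2,\qquad \bc_{2}=\vv\otimes\vv .
\end{equation*}
They satisfy $g_{\theta}\cdot\bc_{j}=\theta^{-j}\bc_{j}$. A rotation which multiplies $\bc_{j}$ by a scalar preserves the line $\CC\vv$, so the stabilizer of $\bc_{j}$ in $\widehat{G}$ is
\begin{equation}\label{eq:stab}
  \set{(g_{\theta},\theta^{j});\ \theta\in S^{1}}.
\end{equation}

\begin{lem}\label{lem:P}
  \begin{enumerate}
    \item The invariants $P$ and $n$ determine the orbit of $\bc$.
    \item A degenerate $\bc$ is equivalent to $\varrho\bc_{1}$ or $\varrho\bc_{2}$ with $\varrho>0$, and then $\kappa=\varrho^{4}$ or $\kappa=-\varrho^{4}$ respectively. Hence $P$ alone determines its orbit, and $\nu$ vanishes only at $\bc=0$.
    \item Each fibre of $P$ is a finite union of orbits.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The quadratic traces of Proposition~\ref{prop:H2H2} are linear combinations of $n$ and of the real and imaginary parts of $\alpha$. The cubic ones are obtained in the same way from $\beta$ and $\gamma$. The identity $\tr X^{4}=\frac12(\tr X^{2})^{2}$ for deviators, together with its polarization, gives
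  \begin{equation*}
    \kappa=3n^{2}+16(\tr\ba\bb)^{2}-32\tr(\ba^{2}\bb^{2}),
  \end{equation*}
  which determines the last trace.

  (2) Identify complex deviators with binary quartics~\cite[Section 5]{OKA}. Then $\alpha=\beta=0$ means that the quartic has a root of multiplicity at least three. Rotations act transitively on the Riemann sphere, so we may assume that $\bc=l\bc_{1}+m\bc_{2}$. We have $\bc_{1}^{2}=\bc_{2}/2$, $\bc_{1}\bc_{2}=\bc_{2}\bc_{1}=\bc_{2}^{2}=0$ and $\tr(\bc_{j}\bar\bc_{k})=\delta_{jk}$. For $\bc'=l'\bar\bc_{1}+m'\bar\bc_{2}$, this gives
  \begin{equation}\label{eq:null}
    \begin{gathered}
      2\tr(\bc^{2}\bc')=l^{2}m',\qquad 2\tr(\bc\bc'^{2})=l'^{2}m,\\
      8\tr(\bc^{2}\bc'^{2})-(\tr\bc\bc')^{2}=2(ll')^{2}-(ll'+mm')^{2}.
    \end{gathered}
  \end{equation}
  Take $\bc'=\bar\bc$. Then $\gamma=0$ forces $l=0$ or $m=0$, and a rotation $g_{\theta}$ makes the other coefficient positive.

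  (3) Replace $\bar\bc$ by an independent complex deviator $\bc'$, and suppose that the seven polynomials $\alpha,\bar\alpha,\beta,\bar\beta,\gamma,\bar\gamma,\kappa$ vanish at $(\bc,\bc')$. Each of the two quartics is zero or has a triple root. If both are non-zero and these roots differ, the action of $\SL(2,\CC)$ brings the pair to the form used in~\eqref{eq:null}. The vanishing of the first two expressions gives $m=m'=0$ or $l=l'=0$, and in both cases the third is non-zero. This is a contradiction, so $(\bc,\bc')$ is a null form.

  By Hilbert's theorem~\cite{DK}, the invariant algebra is integral over any subalgebra generated by homogeneous invariants which define the null cone. Thus $n$ takes finitely many values on each fibre of $P$, and we conclude by (1).
\end{proof}

We call $\bc$ \emph{special} if $\gamma=0$ and exactly one of $\alpha,\beta$ vanishes. Consider the groups
\begin{equation*}
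  \Theta(x)=\set{\theta;\ \theta x\sim x}\ \subset\ \Theta_{P}(\bc)=\set{\theta;\ P(\theta\bc)=P(\bc)}.
\end{equation*}

\begin{lem}\label{lem:special}
  Let $\bc$ be non-zero and non-degenerate. If $\bc$ is not special, then $\Theta_{P}(\bc)$ is trivial. If $\bc$ is special, then $\Theta_{P}(\bc)$ has order 2 or 3, and only finitely many rotations $g$ satisfy $g\cdot\bc\in S^{1}\bc$.
\end{lem}

\begin{proof}
  The order of $\Theta_{P}(\bc)$ is read from the weights $2,3,1$ of $\alpha,\beta,\gamma$. The rotations in question form a closed subgroup of $G$. If it is infinite, it contains a circle, so after a rotation $g_{\theta}\cdot\bc=\theta^{j}\bc$ for some $j$ and all $\theta$. If $j\neq0$, then $\bc$ is degenerate. If $j=0$, then $\bc$ is a multiple of $\diag(1,1,-2)$ and $\gamma\neq0$. In neither case is $\bc$ special.
\end{proof}

\subsection{Joint invariants of a given weight}

\begin{lem}\label{lem:separate}
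  Let $x,x'\in W$ and $w\ge0$. Suppose that $\theta^{w}=1$ for all $\theta\in\Theta(x)$, and that $x'\not\sim\theta x$ whenever $\theta^{w}=1$. Then some invariant of weight $w$ takes different values at $x$ and $x'$. If $w=0$, it can be chosen real.
\end{lem}

\begin{proof}
  The function $g\cdot\theta x\mapsto\theta^{w}$ is well defined on $\widehat{G}x$. If $x'\notin\widehat{G}x$, extend it by zero on $\widehat{G}x'$. Its values at $x$ and $x'$ differ, and Lemma~\ref{lem:interpolation} extends it to an invariant of weight $w$.
\end{proof}

The differences $f(x)-f(x')$, for $f$ of weight $w$, generate a finitely generated ideal. Hence there is a finite-dimensional space $L_{w}$ of invariants of weight $w$ which separates every pair that some invariant of weight $w$ separates. We fix such spaces for $0\le w\le4$. We take for $L_{0}$ a real space of real invariants, and for the others complex spaces.

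Degenerate deviators will be handled by seven particular invariants. Their weights are
\begin{equation*}
  (w_{1},\dotsc,w_{7})=(1,1,1,1,2,3,4).
\end{equation*}

\begin{lem}\label{lem:h}
  There are invariants $h_{1},\dotsc,h_{7}$ of weights $w_{1},\dotsc,w_{7}$, each homogeneous in $\bc$, such that, for $\bD=(z_{0},\dotsc,z_{4})$,
  \begin{align*}
    (h_{1},\dotsc,h_{7})(\bc_{1},\bD) & =(z_{1},\,0,\,0,\,0,\,z_{2},\,z_{3},\,z_{4}),                      \\
    (h_{1},\dotsc,h_{7})(\bc_{2},\bD) & =(z_{2},\,z_{1}^{2},\,\bar z_{1}z_{3},\,0,\,z_{4},\,z_{3}^{2},\,0).
  \end{align*}
\end{lem}

\begin{proof}
  Fix $i$. Let $\widehat{G}$ act on the complex-valued polynomials $\pi$ of degree at most 2 on $\HT{4}$ by $((g,\theta)\cdot\pi)(\bD)=\theta^{w_{i}}\pi(g^{-1}\cdot\bD)$. The polynomial prescribed at $\bc_{j}$ satisfies $\pi(g_{\theta}\cdot\bD)=\theta^{jw_{i}}\pi(\bD)$, so it is fixed by the group~\eqref{eq:stab}. Lemma~\ref{lem:interpolation}, applied to the two orbits $\widehat{G}\bc_{1}$ and $\widehat{G}\bc_{2}$, gives an invariant of weight $w_{i}$ with the required values. The degrees in $\bc$ of its terms all have the parity of $w_{i}$. Since $n(\bc_{j})=1$, we can make it homogeneous by multiplying its terms by powers of $n$.
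\end{proof}

\section{Construction of the functional basis}
\label{sec:construction}

We first separate the orbits on which $\nu$ and $J_{2}$ have given positive values, for almost all such values. We then rescale every tensor so as to avoid the exceptional values.

\subsection{Generic deformations}

Put $\omega=|\alpha|^{2}+|\beta|^{2}+|\gamma|^{2}$ and
\begin{equation*}
  (H_{1},\dotsc,H_{7})=(n\gamma,\,0,\,0,\,0,\,n\alpha,\,n\beta,\,0),
\end{equation*}
so that $H_{i}$ has weight $w_{i}$. For $\eps>0$ and
\begin{equation*}
  (p,q)=(p_{3},\dotsc,p_{10},q_{1},\dotsc,q_{7})\in L:=L_{0}^{8}\times L_{w_{1}}\times\dotsb\times L_{w_{7}},
\end{equation*}
we define
\begin{equation*}
  J_{k}^{\eps}=J_{k}+\eps p_{k}\quad(3\le k\le10),\qquad
  H_{i}^{\eps}=H_{i}+\eps(h_{i}+\omega q_{i})\quad(1\le i\le7).
\end{equation*}
Finally, let $W(r,s)=\set{x\in W;\ \nu=r,\ J_{2}=s}$.

\begin{prop}\label{prop:generic}
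  There exist $(p,q)\in L$ and a non-zero real polynomial $Q$ with the following property. If $r,s,\eps>0$ and $Q(r,s,\eps)\neq0$, then $P$, the $J_{k}^{\eps}$ and the $H_{i}^{\eps}$ separate the orbits in $W(r,s)$.
\end{prop}

\begin{proof}
  Call $(p,q,r,s,\eps)$ \emph{bad} if these invariants fail to separate the orbits in $W(r,s)$. The bad tuples form a semialgebraic set. We claim that, for fixed $r,s,\eps>0$, the bad $(p,q)$ form a set of dimension less than $\dim L$. Granting this, the set of all bad tuples has dimension less than $\dim L+3$. For some $(p,q)$, the bad $(r,s,\eps)$ then form a set of dimension at most 2, which lies in the zero set of a polynomial $Q\neq0$.

  To prove the claim, fix $r,s,\eps$ and consider the pairs $x\not\sim x'$ in $W(r,s)$ with $P(\bc)=P(\bc')$. The equations
  \begin{equation}\label{eq:bad}
    J_{k}^{\eps}(x)=J_{k}^{\eps}(x'),\qquad H_{i}^{\eps}(x)=H_{i}^{\eps}(x')
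  \end{equation}
  are affine in $(p,q)$, and each involves a different factor of $L$. If $L_{0}$ separates $x$ from $x'$, the first group imposes 8 real conditions on $(p,q)$. If $\omega\neq0$ and $L_{w_{i}}$ separates $x$ from $x'$, the $i$-th equation of the second group imposes 2 more.

  The solutions of~\eqref{eq:bad} do not change if we rotate $x$ and $x'$ independently, or apply the same $\theta$ to both. It is therefore enough to represent the pairs, up to these operations, by finitely many semialgebraic families, each of dimension less than the number of conditions that its members impose. Pairs for which~\eqref{eq:bad} has no solution can be ignored.

  \emph{Case 1: $\bc$ is degenerate.} By Lemma~\ref{lem:P} we may assume that $\bc=\bc'=\varrho\bc_{j}$, where $\varrho^{24}=r$. The second group of equations reads $h_{i}(x)=h_{i}(x')$. For $j=1$, Lemma~\ref{lem:h} shows that $\bD$ and $\bD'$ have the same coordinates $z_{1},\dotsc,z_{4}$. For $j=2$, the same holds after applying to $x'$, if necessary, the rotation $g_{-1}$, which fixes $\bc_{2}$. Since $J_{2}(\bD)=J_{2}(\bD')$ and $x\not\sim x'$, we get $z_{0}'=-z_{0}\neq0$.

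  The group~\eqref{eq:stab} preserves $z_{0}$, so $x'\notin\widehat{G}x$, and Lemma~\ref{lem:separate} gives 8 conditions. The pair is determined by $\bD$, which lies on a sphere of dimension 8. Using~\eqref{eq:stab}, we can make the first non-zero coordinate among $z_{1},\dotsc,z_{4}$ real, if there is one. The family then has dimension at most 7.

  In the remaining cases $\omega\neq0$. We use $\theta$ to make the first non-zero number among $\alpha,\beta,\gamma$ real and positive. As $\nu=r$, the value of $P$ then ranges over a set of dimension 5, and over a set of dimension 1 when $\bc$ is special. Choose one deviator in each orbit, semialgebraically. By Lemma~\ref{lem:P}(3), the pair $(\bc,\bc')$ ranges over a set of dimension at most 5, and at most 1 when $\bc$ is special.

  \emph{Case 2: $x'\notin\widehat{G}x$, and $\Theta(x)$ or $\Theta(x')$ is trivial.} Lemma~\ref{lem:separate} applies to every weight, so there are $8+14=22$ conditions. The family has dimension at most $5+8+8=21$.

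  \emph{Case 3: $x'\notin\widehat{G}x$, and neither group is trivial.} By Lemma~\ref{lem:special}, $\bc$ is special and $\Theta(x)$ has order 2 or 3. Lemma~\ref{lem:separate} applies to the weight 0 and to the weight 2 or 3, so there are at least 10 conditions. The tensor $\bD$ is fixed by a non-trivial rotation $g$ with $g\cdot\bc\in S^{1}\bc$. For a given $\bc$, it therefore lies in a finite union of subspaces of dimension at most 5. The same holds for $\bD'$. The family has dimension at most $1+4+4=9$.

  \emph{Case 4: $x'\in\widehat{G}x$.} We may assume that $x'=\theta x$, with $\theta\in\Theta_{P}(\bc)\setminus\Theta(x)$. Then $\bc$ is special, $\theta$ has order 2 or 3, and $\Theta(x)$ is trivial. Lemma~\ref{lem:separate} applies whenever $\theta^{w_{i}}\neq1$. This happens for five indices $i$ if $\theta$ has order 2, and for six if it has order 3. There are at least 10 conditions, and the family has dimension at most $1+8=9$.
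\end{proof}

\subsection{Rescaling}

Fix $(p,q)$ and $Q$ as in Proposition~\ref{prop:generic}. By Lemma~\ref{lem:cusp}, there are $\eta\in(0,1)$ and an integer $m\ge1$ such that $Q(r,s,\eps)\neq0$ whenever
\begin{equation}\label{eq:cusp}
  0<r<\eta,\qquad 0<s<r^{m},\qquad 0<\eps<s^{m}.
\end{equation}
From now on, $r,s,\eps$ denote the following functions of $\nu$ and $J_{2}$:
\begin{gather*}
  \rho_{1}=\frac{\eta}{1+\nu},\qquad r=\rho_{1}^{24}\,\nu,\qquad
  \rho_{2}=\frac{r^{m}}{1+J_{2}},\\
  s=\rho_{2}^{2}J_{2},\qquad \eps=(\rho_{1}\rho_{2})^{10}s^{m}.
\end{gather*}
Let $\tilde x=(\rho_{1}\bc,\rho_{2}\bD)$, so that $\tilde x\in W(r,s)$. If $\bc\neq0$ and $\bD\neq0$, then~\eqref{eq:cusp} holds. Otherwise $s=0$.

Let $d_{i}\le5$ be the degree of $H_{i}$, with $d_{i}=0$ if $H_{i}=0$, and set
\begin{equation}\label{eq:hat}
  \begin{aligned}
    \widehat{J}_{k}(x) & =J_{k}(\bD)+\rho_{1}^{10}\rho_{2}^{10-k}s^{m}\,p_{k}(\tilde x),                    \\
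    \widehat{H}_{i}(x) & =H_{i}(\bc)+\rho_{1}^{10-d_{i}}\rho_{2}^{10}s^{m}\,(h_{i}+\omega q_{i})(\tilde x).
  \end{aligned}
\end{equation}
These invariants become polynomials after multiplication by a power of $(1+\nu)(1+J_{2})$. This factor is positive and is determined by $P$ and $J_{2}$, so it has no effect on separation.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
  Suppose that $P$, $J_{2}$, the $\widehat{J}_{k}$ and the $\widehat{H}_{i}$ agree at $x$ and $x'$. We show that $x\sim x'$.

  If $\bc=0$, then $\bc'=0$ by Lemma~\ref{lem:P}(2), and $\widehat{J}_{k}=J_{k}$ at both points. Proposition~\ref{prop:H4} gives $x\sim x'$.

  If $\bc\neq0$ and $\bD=0$, then $\bD'=0$, and $\widehat{H}_{i}=H_{i}$ at both points. For $\bc$ degenerate we apply Lemma~\ref{lem:P}(2). Otherwise $n\alpha$, $n\beta$, $n\gamma$ and $P$ determine $n$, and we apply Lemma~\ref{lem:P}(1).

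  If $\bc\neq0$ and $\bD\neq0$, the positive numbers $\rho_{1},\rho_{2},r,s,\eps$ are the same for $x$ and $x'$. We have
  \begin{equation*}
    J_{k}^{\eps}(\tilde x)=\rho_{2}^{k}\widehat{J}_{k}(x),\qquad H_{i}^{\eps}(\tilde x)=\rho_{1}^{d_{i}}\widehat{H}_{i}(x),
  \end{equation*}
  and the components of $P$ are homogeneous. Proposition~\ref{prop:generic} gives $\tilde x\sim\tilde x'$, hence $x\sim x'$.

  Adding $\lambda$ and $\mu$, and taking real and imaginary parts, we obtain a functional basis of $2+7+1+8+14=32$ real polynomials.
\end{proof}

\subsection{Homogeneous invariants}

Invariants with a definite physical unit must be homogeneous. A simpler version of the argument provides them.

\begin{prop}\label{prop:homogeneous}
  The elasticity tensor has a functional basis of 33 homogeneous polynomial invariants.
\end{prop}

\begin{proof}
  We replace the circle by the group $\set{\pm1}$, acting by $x\mapsto-x$, and weights by parities. Lemma~\ref{lem:separate} holds with the same proof. Take real homogeneous invariants $I_{1},\dotsc,I_{29}$, of which 14 are even and 15 are odd. Eight of them are $J_{3},\dotsc,J_{10}$, seven are the components of $P$, and the others are zero. Let $d_{i}$ be the degree of $I_{i}$ and $e_{i}\le4$ its degree in $\bc$. For $I_{i}=0$, take $d_{i}\in\set{2,3}$ of the assigned parity and $e_{i}=0$. Deform $I_{i}$ into $I_{i}+\eps p_{i}$, where $p_{i}$ ranges over a finite-dimensional space of invariants of the same parity, chosen like $L_{w}$.

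  The orbits in $\set{n=r,\ J_{2}=1}$ form a set of dimension 14. Those with $x\sim-x$ form a set of dimension at most 6, because the $(-1)$-eigenspaces of the $g_{\theta}$ in $W$ are finite in number and have dimension at most 8. There are three kinds of pairs $x\not\sim x'$.
  \begin{itemize}
    \item If $x'\sim-x$, the odd equations impose 15 conditions, on a family of dimension at most 14.
    \item If $x\sim-x$ and $x'\sim-x'$, the even equations impose 14 conditions, on a family of dimension at most 12.
    \item Otherwise there are 29 conditions, on a family of dimension at most 28.
  \end{itemize}
  As before, for suitable $p_{i}$ and $\eta\in(0,1)$ and for all large $m$, the deformed invariants separate these orbits whenever $0<r<\eta$ and $0<\eps<r^{m}$.

  Put $\rho=\eta J_{2}/(n+J_{2})$, $r=\rho^{2}n/J_{2}$, $\eps=\rho^{4}r^{m}$ and $\tilde x=J_{2}^{-1/2}(\rho\bc,\bD)$. The function
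  \begin{equation*}
    J_{2}^{d_{i}/2}\rho^{-e_{i}}(I_{i}+\eps p_{i})(\tilde x)=I_{i}(x)+J_{2}^{d_{i}/2}\rho^{4-e_{i}}r^{m}p_{i}(\tilde x)
  \end{equation*}
  is homogeneous of degree $d_{i}$. By parity, it involves only integer powers of $J_{2}$. For large $m$, it is thus a polynomial divided by a power of $n+J_{2}$, and its second term vanishes when $nJ_{2}=0$. The 29 numerators, together with $\lambda,\mu,n,J_{2}$, form a functional basis.
\end{proof}

\section{The lower bound}
\label{sec:lower}

Throughout this section we assume, for a contradiction, that $F\colon\Ela\to\RR^{22}$ is a continuous functional basis. This also covers smaller bases, which can be completed by zeros.

\subsection{A family of monoclinic tensors}

By~\eqref{eq:weights}, the tensors for which $\ee_{3}$ is an eigenvector of $\ba$ form a space $V^{+}\oplus V^{-}$, where
\begin{equation*}
  V^{+}=\RR^{5}\oplus\CC_{2}^{3}\oplus\CC_{4},\qquad V^{-}=\CC_{1}^{2}\oplus\CC_{3}.
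\end{equation*}
The half-turn $g_{-1}$ acts by $\pm1$ on $V^{\pm}$. For $\xi$ in the unit sphere $S^{5}\subset\CC_{2}^{3}$, put
\begin{equation*}
  \bC_{\xi}=\bigl(v_{0},\ \xi,\ i(\xi_{1}^{2}+\xi_{2}^{2}+\xi_{3}^{2})\bigr)\in V^{+}.
\end{equation*}
We choose the constant $v_{0}\in\RR^{5}$ so that, for all $\xi$, the largest eigenvalue of $\ba$ is simple and has eigenvector $\ee_{3}$. Note that $g_{\theta}\cdot\bC_{\xi}=\bC_{\theta^{2}\xi}$.

No rotation $g_{\theta}g_{*}$ fixes $\bC_{\xi}$. Indeed, the equation $\theta^{2}\bar\xi=\xi$ means that $\theta^{-1}\xi$ is real. The last coordinate of $\bC_{\xi}$ is then $i\theta^{2}$, and $g_{\theta}g_{*}$ sends it to $-i\theta^{2}$. So the symmetry group of $\bC_{\xi}$ is $\set{1,g_{-1}}$.

For $\bT\in V^{+}$, let $\bT_{2}$ be its component in $\CC_{2}^{3}$. Using the Hermitian product, define
\begin{equation*}
  \mathcal{T}_{\xi}=\set{\bT\in V^{+};\ \langle\bT_{2},\xi\rangle\in\RR}.
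\end{equation*}
These spaces form a vector bundle $\mathcal{T}$ of rank 12 over $S^{5}$. The space $\mathcal{T}_{\xi}\oplus V^{-}$ is a complement to the tangent space of the orbit of $\bC_{\xi}$. Indeed, infinitesimal rotations about horizontal axes move the eigenvector $\ee_{3}$, while the one about $\ee_{3}$ gives $\bT_{2}=2i\xi$.

\begin{lem}\label{lem:local}
  Let $\bT\in\mathcal{T}_{\xi}$ and $\bA,\bA'\in V^{-}$ be small enough, uniformly in $\xi$, and let $0\le s\le1$. If
  \begin{equation*}
    \bC_{\xi}+\bT+\bA\ \sim\ \bC_{\xi}-s\bT+\bA',
  \end{equation*}
  then $\bT=0$ and $\bA'=\pm\bA$.
\end{lem}

\begin{proof}
  A rotation which takes the first tensor to the second preserves the line $\RR\ee_{3}$. By compactness, the distance between $\bC_{\xi}$ and $g_{\theta}g_{*}\cdot\bC_{\xi}$ has a positive lower bound, so this rotation is some $g_{\theta}$. Then $\theta^{2}(\xi+\bT_{2})=\xi-s\bT_{2}$, whence
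  \begin{equation*}
    \theta^{2}\bigl(1+\langle\bT_{2},\xi\rangle\bigr)=1-s\langle\bT_{2},\xi\rangle .
  \end{equation*}
  As $\langle\bT_{2},\xi\rangle$ is real and small, $\theta^{2}=1$. It follows that $\bT=-s\bT$ and $\bA'=\theta\bA$.
\end{proof}

We let $\theta\in S^{1}$ act on $S^{5}$ by $\xi\mapsto\theta^{2}\xi$, and on tensors by $g_{\theta}$. The quotient of $S^{5}$ is $\CP^{2}$.

\subsection{Vanishing of a degree}

Let $B_{0}$ be a small disc bundle in $\mathcal{T}\oplus V^{-}$. By Lemma~\ref{lem:local}, the $S^{1}$-invariant maps
\begin{equation*}
  \Psi_{s}(\xi,\bT,\bA)=F(\bC_{\xi}+\bT+\bA)-F(\bC_{\xi}-s\bT),\qquad 0\le s\le1,
\end{equation*}
vanish only on the zero section of $B_{0}$.

\begin{lem}\label{lem:degree}
  The map $\Psi_{1}$ pulls back the generator of $H^{22}(\RR^{22},\RR^{22}\setminus0)$ to zero in $H^{22}_{S^{1}}(B_{0},\partial B_{0};\CC)$.
\end{lem}

\begin{proof}
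  By homotopy we may consider $\Psi_{0}$. The circle acts with finite stabilizers, so the cohomology group in question is that of the quotient pair. Since $B_{0}$ has rank 18, the Thom isomorphism identifies it with the line $H^{4}(\CP^{2};\CC)$. It is therefore enough to show that $\Psi_{0}$ has degree zero on $B_{0}/S^{1}$.

  Let $\Omega$ be the orbit space of a large closed ball of $\Ela$ centred at 0. It is a compact semialgebraic set of dimension 18. The tensors with trivial symmetry group form in it a manifold with boundary, which is oriented because $G$ is connected. The others form a closed subset of dimension at most 13. Hence $(\Omega,\partial\Omega)$ has a fundamental class, and every map $\CP^{2}\times\Omega\to\RR^{22}$ without zeros on the boundary has a degree. Consider the homotopy
  \begin{equation*}
    f_{s}([\xi],[\bC])=F(\bC)-F(s\,\bC_{\xi}),\qquad 0\le s\le1.
  \end{equation*}
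  It has no zero on the boundary, because $F$ separates the orbits. The map $f_{0}$ factors through $\Omega$, so it has degree zero, and so does $f_{1}$.

  The zero set of $f_{1}$ is the graph of $[\xi]\mapsto[\bC_{\xi}]$. By the slice theorem~\cite{Bre}, the map
  \begin{equation*}
    (\xi,\bT,\bA)\mapsto([\xi],[\bC_{\xi}+\bT+\bA])
  \end{equation*}
  identifies $B_{0}/S^{1}$ with a neighbourhood of this graph. In these coordinates $f_{1}=\Psi_{0}$, and excision completes the proof.
\end{proof}

\subsection{The integrality obstruction}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
  On a small disc bundle in $\mathcal{T}\oplus V^{-}\oplus V^{-}$, consider the $S^{1}$-invariant map
  \begin{equation*}
    (\xi,\bT,\bA,\bA')\mapsto\bigl(F(\bC_{\xi}+\bT+\bA)-F(\bC_{\xi}-\bT+\bA'),\ \bA\cdot\bA'\bigr)\in\RR^{22}\oplus\RR,
  \end{equation*}
  where $\bA\cdot\bA'$ is the Euclidean product. By Lemma~\ref{lem:local}, it vanishes only on the zero section.

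  The two involutions
  \begin{equation*}
    \sigma(\bT,\bA,\bA')=(-\bT,\bA',\bA),\qquad \tau(\bT,\bA,\bA')=(\bT,\bA,-\bA')
  \end{equation*}
  generate a dihedral group $\Delta$ of order 8, which commutes with the circle. Its central element $\zeta=(\sigma\tau)^{2}$ acts like $-1\in S^{1}$. Define characters $t,\chi$ of $\Delta$ by
  \begin{equation*}
    t(\sigma)=-1,\quad t(\tau)=1,\qquad \chi(\sigma)=1,\quad\chi(\tau)=-1.
  \end{equation*}
  Our map is $\Delta$-equivariant when $\Delta$ acts by $t$ on $\RR^{22}$ and by $\chi$ on $\RR$. For $\tau$, this follows from the invariance of $F$ under $g_{-1}$.

  We now make the source and the target complex. Since $V^{+}=\mathcal{T}_{\xi}\oplus\RR i\xi$, the $S^{1}$-bundle $\mathcal{T}\oplus\RR^{2}$ is the product bundle with fibre $V^{+}\oplus\RR=\CC_{0}^{3}\oplus\CC_{2}^{3}\oplus\CC_{4}$. Take the product of our map with the identity of $\RR^{2}$, on which $\Delta$ acts by $t$, and regard $\bA\cdot\bA'$ as a complex number. We obtain an equivariant map $\Phi$ from a disc bundle in $S^{5}\times E$ to $E'$, where
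  \begin{equation*}
    E=\bigl((\CC_{0}^{3}\oplus\CC_{2}^{3}\oplus\CC_{4})\otimes t\bigr)\oplus V^{-}\oplus V^{-},\qquad
    E'=(\CC_{0}^{12}\otimes t)\oplus(\CC_{0}\otimes\chi).
  \end{equation*}
  It vanishes only on the zero section, and its last component is real. We apply Lemma~\ref{lem:K}, examining the elements $g$ of $\Delta$ in turn.

  \emph{The four elements with $\chi(g)=1$.} The space $E'^{g}$ contains the point $(0,i)$. The straight-line homotopy from $\Phi^{g}$ to this constant creates no zero, so $g$ is null.

  \emph{The elements $\tau$ and $\sigma\tau\sigma$.} The fixed space of $\tau$ is given by $\bA'=0$, and $\Phi^{\tau}$ is the product of $\Psi_{1}$ with the identity of $\RR^{2}$. By Lemma~\ref{lem:degree}, $\tau$ is null, and so is its conjugate.

  \emph{The two elements of order four.} Here $t(g)=\chi(g)=-1$, and $g$ has the eigenvalues $\pm i$ on each $\CC_{k}\oplus\CC_{k}$ in $V^{-}\oplus V^{-}$. Thus $E^{g}=0$ and $E'^{g}=0$. With $y=\theta^{2}$, we have $(1-i\theta^{k})(1+i\theta^{k})=1+y^{k}$, and so
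  \begin{equation*}
    e_{g}(E')=2^{13},\qquad e_{g}(E)=2^{3}(1+y)^{3}(1+y^{2})\cdot(1+y)^{2}(1+y^{3}).
  \end{equation*}
  Put $y=1+u$. Modulo $u^{3}$,
  \begin{align*}
    e_{g}(E) & =2^{3}(32+80u+80u^{2})(2+2u+u^{2})(2+3u+3u^{2}) \\
             & =2^{10}\bigl(1+5u+\tfrac{49}{4}u^{2}\bigr).
  \end{align*}
  Lemma~\ref{lem:K} now asserts that
  \begin{equation*}
    \frac{2}{8}\cdot\frac{e_{g}(E')}{e_{g}(E)}=2\bigl(1-5u+\tfrac{51}{4}u^{2}\bigr)=2-10u+\tfrac{51}{2}u^{2}
  \end{equation*}
  has integer coefficients. This is the desired contradiction.
\end{proof}

\appendix

\section{Semialgebraic sets and polynomial interpolation}
\label{sec:tools}

The following facts about semialgebraic sets are used above; see~\cite{BCR,vdD}.
\begin{itemize}
  \item Images under semialgebraic maps are semialgebraic, and of no larger dimension.
  \item If such a map has an image of dimension at most $a$ and fibres of dimension at most $b$, its source has dimension at most $a+b$. If all the fibres over a set of dimension $a$ have dimension at least $b$, the source has dimension at least $a+b$.
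  \item A semialgebraic equivalence relation has a semialgebraic set of representatives.
  \item A semialgebraic set has the same dimension as its Zariski closure.
  \item A compact semialgebraic set can be triangulated compatibly with finitely many semialgebraic subsets.
\end{itemize}
We also need two elementary lemmas.

\begin{lem}\label{lem:cusp}
  Let $Q(r,s,\eps)$ be a non-zero real polynomial. If $m>\deg Q$ and $\eta>0$ is small enough, then $Q$ has no zero in the region~\eqref{eq:cusp}.
\end{lem}

\begin{proof}
  Among the monomials of $Q$, select the one with the lowest degree in $\eps$, then in $s$, then in $r$. In the region~\eqref{eq:cusp}, the ratio of any other monomial of $Q$ to this one is at most $r$. For small $\eta$ the selected term dominates the sum of the others.
\end{proof}

\begin{lem}\label{lem:interpolation}
  Let $V$ and $V'$ be finite-dimensional real representations of a compact group. Every equivariant map from a finite union of orbits in $V$ to $V'$ extends to an equivariant polynomial map $V\to V'$.
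\end{lem}

\begin{proof}
  These maps are continuous and form a finite-dimensional vector space. By the Stone--Weierstrass theorem and averaging over the group, the restrictions of equivariant polynomial maps form a dense subspace of it, hence the whole space.
\end{proof}

\section{The degree in equivariant \texorpdfstring{$K$}{K}-theory}
\label{sec:K}

We give the form of the character formula~\cite{tD} which is used in section~\ref{sec:lower}. Let $\Delta$ be a finite group with a central element $\zeta$ of order two. Let the group
\begin{equation*}
  \Gamma=(S^{1}\times\Delta)/\langle(-1,\zeta)\rangle
\end{equation*}
act on $S^{5}$ by $(\theta,g)\cdot\xi=\theta^{2}\xi$. Then $\Gamma/\Delta$ acts freely, with quotient $\CP^{2}$. Let $y$ be the class of the character $\theta^{2}$, and put $u=y-1$. The Chern character is the inclusion
\begin{equation*}
  K(\CP^{2})=\ZZ[u]/(u^{3})\ \subset\ H^{*}_{S^{1}}(S^{5};\CC)=\CC[u]/(u^{3}).
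\end{equation*}

Let $E$ and $E'$ be complex representations of $\Gamma$, and let $B$ be a disc bundle in $S^{5}\times E$. Let $\Phi\colon B\to E'$ be a continuous equivariant map without zeros on $\partial B$. For $g\in\Delta$, it restricts to a map $\Phi^{g}\colon B^{g}\to E'^{g}$ between the fixed sets. We call $g$ \emph{null} if $\Phi^{g}$ pulls back the cohomological Thom class of $E'^{g}$ to zero in $H^{*}_{S^{1}}(B^{g},\partial B^{g};\CC)$. Finally, let
\begin{equation*}
  e_{g}(E)=\det\bigl(1-(\theta,g)\,\big|\,E/E^{g}\bigr),
\end{equation*}
expanded at $\theta=1$ in powers of $u$. This is an invertible element of $\CC[u]/(u^{3})$.

\begin{lem}\label{lem:K}
  Let $\Delta_{0}$ be the set of $g\in\Delta$ with $E^{g}=0$ and $E'^{g}=0$. If all the other elements of $\Delta$ are null, then
  \begin{equation*}
    \frac{1}{|\Delta|}\sum_{g\in\Delta_{0}}\frac{e_{g}(E')}{e_{g}(E)}\ \in\ \ZZ[u]/(u^{3}).
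  \end{equation*}
\end{lem}

\begin{proof}
  Let $U_{E}$ be the Thom class in equivariant $K$-theory whose restriction to the zero section is $\sum_{j}(-1)^{j}\Lambda^{j}E$. By the Thom isomorphism~\cite{Seg}, there is a class $k\in K_{\Gamma}(S^{5})$ with
  \begin{equation}\label{eq:k}
    \Phi^{*}U_{E'}=k\,U_{E}.
  \end{equation}

  Over a space on which $g$ acts trivially, an equivariant bundle $V$ splits into the eigenbundles $V_{a}$ of $g$. Put $\ch_{g}V=\sum_{a}a\ch V_{a}$, where $\ch$ is the $S^{1}$-equivariant Chern character. This defines a natural multiplicative map, also for pairs of spaces. On $B^{g}$, the class $\ch_{g}U_{E}$ is the product of $e_{g}(E)$, of the cohomological Thom class of $E^{g}$, and of an invertible class which equals 1 if $E^{g}=0$. The same holds for $E'$.

  Restrict~\eqref{eq:k} to $B^{g}$ and apply $\ch_{g}$. We find that $\ch_{g}k=0$ if $g$ is null, and that $\ch_{g}k=e_{g}(E')/e_{g}(E)$ if $g\in\Delta_{0}$.

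  Since $\Delta$ acts trivially on $S^{5}$, the class $k$ has a $\Delta$-invariant part, which lies in $K_{\Gamma/\Delta}(S^{5})=K(\CP^{2})$. By the orthogonality of characters, its Chern character is $|\Delta|^{-1}\sum_{g\in\Delta}\ch_{g}k$.
\end{proof}

\end{document}
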